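\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\diam}{diam}

\title{Compact Bonnet pairs from a minimal cylinder: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bobenko, Hoffmann and
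Sageman-Furnas that two real analytic immersed tori in $\R^3$ can share their
metric and mean curvature function without being related by an ambient isometry.
Our two tori have different diameters.

The tori are swept out by the closed asymptotic lines of a single minimal cylinder,
which comes from the Fermat cubic. Reversing the sweep preserves the metric and
changes the sign of the mean curvature. The periodicity conditions are then solved
with the constant rank theorem, without computing the monodromy.
\end{abstract}

\tableofcontents

\section{Introduction}

The two fundamental forms of an oriented surface in $\R^3$ fix it up to a rigid
motion. Bonnet~\cite{Bonnet} asked whether the second form can be replaced by its
trace. Two immersions of one surface that have the same metric and the same mean
curvature function, but do not differ by a rigid motion, are called a \emph{Bonnet
pair}. Local examples are classical. Lawson and Tribuzy~\cite{LT} showed that
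spheres never form such a pair, and that a compact surface with non-constant mean
curvature has at most one partner. Their work left the following open.

\begin{problem}[Global Bonnet Problem]
Can the two surfaces of a Bonnet pair be compact?
\end{problem}

A second question concerns the metric alone. Cohn-Vossen~\cite{CV} proved that it
determines a closed convex analytic surface, and Berger~\cite[Section VI.9]{Berger}
drew attention to the non-convex case.

\begin{problem}[Cohn-Vossen--Berger Problem]
Can two compact real analytic immersed surfaces in $\R^3$ be isometric, although no
isometry of $\R^3$ takes one to the other?
\end{problem}

Bobenko, Hoffmann and Sageman-Furnas~\cite{BHS} answered both questions positively.
The purpose of this paper is to give a simpler proof of their two main theorems.

\begin{mthm}\label{main1}
There is a Bonnet pair of smooth immersed tori in $\R^3$.
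\end{mthm}

\begin{mthm}\label{main2}
There are two real analytic immersions of a torus into $\R^3$ that induce the same
metric, and whose images are not related by any isometry of $\R^3$, orientation
preserving or not.
\end{mthm}

One pair of tori proves both statements, see Theorem~\ref{thm:pairs}. As
in~\cite{BHS}, the construction contains a free function, it yields uncountably many
pairs, and the isometry is nowhere locally a congruence.

\subsection{Background}

Kamberov, Pedit and Pinkall~\cite{KPP} described all simply connected Bonnet pairs
in terms of isothermic surfaces; see also~\cite{BHPS}. The proof in~\cite{BHS},
which is the only earlier one we know, applies this description to isothermic
cylinders with closed planar curvature lines. These are classified by theta functions
in the companion paper~\cite{BHSiso}, which completes work of
Darboux~\cite{Darboux}. The periodicity conditions are first solved when the other
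curvature lines are spherical, by an asymptotic analysis of integrals on a second
elliptic curve. This gives tori that are mirror images of each other, and a further
perturbation removes the symmetry.

More recently, Hoffmann, Payne, Sageman-Furnas and Szewieczek~\cite{HPSS} showed that
a compact constant mean curvature surface of positive genus without force and torque
would produce a compact Bonnet pair. They leave the existence of such a surface open.
Ghomi, Qiu, Raffaelli and Zhang~\cite{GQRZ} use bands of closed asymptotic lines to
construct non-congruent isometric tight surfaces. Their examples are smooth but not
analytic.

We use none of these results, but we owe the form of our surfaces to~\cite{BHS}. The
idea of moving a holomorphic family of closed curves by rigid motions that depend on
a free function goes back to \cite{Darboux,BHSiso,BHS}. Hoffmann and
Szewieczek~\cite{HS} develop it under the name \emph{lifted-folding}, and we borrow
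their word. Our minimal cylinder was found by examining the formulas of~\cite{BHS}
when the motion is trivial. We expect our tori to belong to their family, with the
hexagonal lattice, although this identification is neither needed nor proved here.
What we contribute is the proof.

\subsection{Outline of the construction}

\paragraph{Folding a minimal cylinder.}
Suppose that a minimal cylinder is foliated by closed asymptotic lines, and that
along each of them a suitably scaled normal is the restriction of a Killing field. We
pass through these lines and, at the same time, move them along the Killing fields at
a prescribed rate $q$. The resulting surface has a metric that is even in $q$ and a
mean curvature that is odd in $q$. So the surface for $q$ and the mirror image of the
surface for $-q$ have the same metric and mean curvature
(Section~\ref{sec:folding}). The Fermat cubic provides such a minimal cylinder
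(Section~\ref{sec:fermat}).

\paragraph{Closing the cylinders into tori.}
We pass through the asymptotic lines forward and then backward. For an odd function
$q$ the surface retraces itself, so it closes up, but it is singular at the two
turning points. If the monodromy has maximal rank at $q$, a small even perturbation
removes the singularities and keeps the surface closed (Section~\ref{sec:periodicity}).
Retracing a path of maximal rank is a familiar device in control theory; compare
Coron's return method~\cite{Coron}.

\paragraph{Distinguishing the tori.}
Having different diameters is an open condition. It is therefore enough to verify it
in one degenerate configuration, which consists of a minimal annulus and a long
helicoidal tube (Section~\ref{sec:pairs}).

\medskip
Beyond basic analysis, the proof needs only the standard properties of the
Weierstrass $\wp$ function~\cite[Chapter~20]{WW}.

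\section{Bonnet pair cylinders from a foldable minimal cylinder}
\label{sec:folding}

We orient an immersion $f(u,v)$ by the unit normal $\nu$ in the direction of
$f_u\times f_v$. When $f_u\perp f_v$, the mean curvature $H$ is given by
\begin{equation}\label{eq:Hdef}
2H=\frac{\ip{f_{uu},\nu}}{|f_u|^2}+\frac{\ip{f_{vv},\nu}}{|f_v|^2}.
\end{equation}
The immersion $-f$ has the same metric and normal as $f$, so its mean curvature
is $-H$.

A \emph{Killing field} on $\R^3$ is a vector field
$K(\xi)=\Omega\times\xi+\beta$ with $\Omega,\beta\in\R^3$. We write Killing fields
and rigid motions as $4\times4$ matrices acting on $(\xi,1)$.

\begin{definition}\label{def:foldable}
Let $I$ be an open interval and let $c\colon \R/L\Z\times I\to\R^3$,
$(u,w)\mapsto c(u,w)$, be a real analytic immersion. Put $\rho=|c_u|$ and
$n=(c_u\times c_w)/\rho$. We call $c$ a \emph{foldable minimal cylinder} if
\begin{enumerate}
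\item[(i)] $\ip{c_u,c_w}=0$, \ $|c_w|=\rho$, \ and \ $\ip{c_{uu},n}=\ip{c_{ww},n}=0$;
\item[(ii)] there are Killing fields $K_w(\xi)=\Omega(w)\times\xi+\beta(w)$, real
analytic in $w$, with $n(u,w)=K_w(c(u,w))$ for all $u$ and $w$.
\end{enumerate}
\end{definition}

By (i), the vectors $c_u,c_w,n$ form a positively oriented orthogonal frame, and each
has length $\rho$.

Given functions $w\colon\R\to I$ and $q\colon\R\to\R$, define rigid motions $E_q(v)$
and a map $f_q$ by
\begin{equation}\label{eq:fold}
E_q'(v)=q(v)\,E_q(v)\,K_{w(v)},\quad E_q(0)=\mathrm{id},\qquad
f_q(u,v)=E_q(v)\,c(u,w(v)).
\end{equation}

\begin{proposition}\label{prop:fold}
Let $c$ be a foldable minimal cylinder. Suppose that $w$ and $q$ are real analytic
and that $s=\sqrt{w'^2+q^2}$ has no zeros. Then $f_q$ is a real analytic immersion
with metric $\rho^2(du^2+s^2dv^2)$ and mean curvature
\begin{equation}\label{eq:H}
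2H=\frac{w'q'-qw''}{\rho s^3}+\frac{q\,\bigl(\rho_w+\ip{\Omega,c_u}\bigr)}{\rho^2 s}.
\end{equation}
Consequently, the immersions
\begin{equation}\label{eq:pair}
f^+=f_q\quad\text{and}\quad f^-=-f_{-q}
\end{equation}
have the same metric and the same mean curvature function.
\end{proposition}

\begin{proof}
Write $f=f_q$ and let $R$ be the rotational part of $E_q$, so that
$R'\xi=qR(\Omega\times\xi)$. By (ii),
\[
f_u=Rc_u,\qquad f_v=R(w'c_w+qn).
\]
This gives the metric. It also gives the unit normal $\nu=Rm/(\rho s)$, where
$m=w'n-qc_w$.

From (i) we have $\ip{c_{uu},c_w}=-\rho\rho_w$, and hence
$\ip{c_{uu},m}=q\rho\rho_w$. Next,
\[
R^{-1}f_{vv}=(w''c_w+q'n)+w'(w'c_{ww}+qn_w)+q\,\Omega\times(w'c_w+qn).
\]
We pair the three terms with $m$. The first gives $\rho^2(w'q'-qw'')$. The second
gives zero, because $\ip{c_{ww},n}=\ip{n_w,c_w}=0$ and
$\ip{c_{ww},c_w}=\ip{n_w,n}=\rho\rho_w$. The third gives
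\[
q\ip{\Omega,(w'c_w+qn)\times m}=qs^2\ip{\Omega,c_w\times n}=qs^2\rho\ip{\Omega,c_u}.
\]
Substituting into \eqref{eq:Hdef} proves \eqref{eq:H}.

Replacing $q$ by $-q$ preserves the metric and changes the sign of \eqref{eq:H}.
The point reflection in \eqref{eq:pair} changes the sign back.
\end{proof}

\section{A foldable minimal cylinder from the Fermat cubic}
\label{sec:fermat}

\subsection{Elliptic functions on the Fermat cubic}

Let $\wp$ be the Weierstrass function with $\wp'^2=4\wp^3-\frac1{27}$, so that
$\wp''=6\wp^2$. Its invariants are real. Hence it is real on the real axis, and its
real poles form a group of periods $L\Z$ with $L>0$. The differential equation shows
that $\wp$ has no real zeros. Set
\[
x=\frac{1+3\wp'}{6\wp},\qquad y=\frac{1-3\wp'}{6\wp}.
\]
Direct substitution gives
\begin{equation}\label{eq:fermat}
x'=y^2,\qquad y'=-x^2,\qquad x^3+y^3=1.
\end{equation}
Both functions are $L$-periodic and real on the real axis, and $y(z)=x(-z)$. For
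small $\delta>0$ their only poles in the strip $|\Im z|<\delta$ are the points of
$L\Z$, and
\begin{equation}\label{eq:pole}
x=-\frac1z+O(1),\qquad y=\frac1z+O(1),\qquad z\to0.
\end{equation}

On $(0,L)$ the function $x$ runs from $-\infty$ to $+\infty$. So it has a zero $z_0$
there, and $y(z_0)=1$. The shifted function $\sm(t)=x(z_0+t)$ is Dixon's elliptic
sine~\cite{Dixon}. By \eqref{eq:fermat},
\[
\sm(t)=t-\tfrac16t^4+O(t^5),\qquad\text{so}\qquad
\sm(2iw)=2iw-\tfrac83w^4+O(w^5).
\]
After decreasing $\delta$ we may therefore assume that, for $0<w<\delta$, the number
$\sm(2iw)$ is finite and has non-zero real part. Put
\begin{equation}\label{eq:kappa}
\kappa(w)=\frac{2}{\sm(2iw)},\qquad\text{so that}\qquad \Re\kappa(w)\neq0 .
\end{equation}

We need one identity. It is a form of the classical addition theorem for Dixon's
functions, and we include its proof.

\begin{lemma}\label{lem:addition}
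For $z=u+iw$ with $0<w<\delta$ we have
$\Re\bigl(\kappa(w)\,x(z)\,\overline{y(z)}\bigr)=1$.
\end{lemma}

\begin{proof}
Fix $t=2iw$ and let $z$ range over $\C$. The functions $X(z)=x(z-t)$ and
$Y(z)=y(z-t)$ also solve \eqref{eq:fermat}. For $P=xY$ and $Q=yX$ we find
\begin{align*}
P'&=y^2Y-xX^2, & P''&=-2(x^2yY+y^2X^2+xXY^2),\\
Q'&=yY^2-x^2X, & Q''&=-2(x^2Y^2+yYX^2+xy^2X).
\end{align*}
Therefore
\[
P''Q'-P'Q''=2xyXY\,(x^3+y^3-X^3-Y^3)=0 .
\]
So the meromorphic curve $(P,Q)$ lies on a line in $\C^2$. It passes through
$(\sm(t),0)$ at $z=z_0+t$ and through $(0,\sm(-t))$ at $z=z_0$. The line is thus
\[
\frac{P}{\sm(t)}+\frac{Q}{\sm(-t)}=1 .
\]
When $\Im z=w$ we have $z-t=\bar z$. Then $P=x\bar y$, and the two summands are
complex conjugates of each other.
\end{proof}

\subsection{The minimal cylinder}

The function $xy$ is even and $L$-periodic, so it has no residues in the strip
$|\Im z|<\delta$. Let $Z$ be a meromorphic primitive of $xy$ in this strip that is
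real on $(0,L)$. Then $Z(\bar z)=\overline{Z(z)}$, so the constant $Z(z+L)-Z(z)$ is
real. Fix a number $\lambda>1$. For $z=u+iw$ with $0<w<\delta$ define
\begin{equation}\label{eq:c}
c(u,w)=\Im\Bigl(\lambda^{-1}x+\lambda y,\ \ i(\lambda^{-1}x-\lambda y),\ \ 2Z\Bigr).
\end{equation}
This map is $L$-periodic in $u$. The number $\lambda$ is the parameter of the
L\'opez--Ros deformation~\cite{LR}. We use $\lambda\neq1$ only in
Lemma~\ref{lem:diam}.

\begin{proposition}\label{prop:minimal}
The map $c$ is a foldable minimal cylinder, with
$\Omega=(\Re\kappa,-\Im\kappa,0)$. Moreover, $\ip{\Omega,n}=2$.
\end{proposition}

\begin{proof}
Put $a=\lambda^{1/2}x$ and $b=\lambda^{-1/2}y$. By \eqref{eq:fermat} we have
$a'b-ab'=1$, and $c$ is given by the Weierstrass representation
\[
c_w+ic_u=\Phi:=\bigl(b^2-a^2,\ i(a^2+b^2),\ 2ab\bigr).
\]
As usual, it follows that $c$ is harmonic and conformal, with
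\[
\rho=|a|^2+|b|^2>0,\qquad
n=\bigl(a\bar b+\bar ab,\ -i(a\bar b-\bar ab),\ |a|^2-|b|^2\bigr).
\]
Using the complex bilinear extension of the inner product, we compute
\[
\ip{c_{uw},n}+i\ip{c_{uu},n}=\ip{\Phi',n}=-2\rho\,(a'b-ab')=-2\rho .
\]
Hence $\ip{c_{uw},n}=-2\rho$ and $\ip{c_{ww},n}=-\ip{c_{uu},n}=0$. This proves (i).

Lemma~\ref{lem:addition} gives $\ip{\Omega,n}=\Re(2\kappa x\bar y)=2$. In particular,
$c_u,c_w,\Omega$ is a basis of $\R^3$. The vector $V=n_u-\Omega\times c_u$ satisfies
\[
\ip{V,c_u}=-\ip{n,c_{uu}}=0,\qquad
\ip{V,c_w}=2\rho-\rho\ip{\Omega,n}=0,\qquad
\ip{V,\Omega}=\partial_u\ip{n,\Omega}=0 .
\]
So $V=0$. This means that $\beta=n-\Omega\times c$ depends only on $w$, which
proves~(ii).
\end{proof}

\section{Periodicity conditions}
\label{sec:periodicity}

From now on $c$ is the cylinder \eqref{eq:c}. We take
\begin{equation}\label{eq:w}
w(v)=\frac{w_1+w_0}{2}+\frac{w_1-w_0}{2}\cos v,\qquad 0<w_0<w_1<\delta ,
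\end{equation}
where $w_0$ and $w_1$ will be chosen in Lemma~\ref{lem:diam}. Since $w'$ vanishes
only on $\pi\Z$, Proposition~\ref{prop:fold} applies to a $2\pi$-periodic real
analytic function $q$ as soon as $q(0)q(\pi)\neq0$.

On the half period $[0,\pi]$ it is convenient to allow all $q\in L^2=L^2(0,\pi)$.
The solution of the differential equation in \eqref{eq:fold} is the Picard series
\[
E_q(v)=\sum_{j\ge0}\ \int_{0<t_1<\dots<t_j<v}
q(t_1)\cdots q(t_j)\,K_{w(t_1)}\cdots K_{w(t_j)}\,dt_1\cdots dt_j .
\]
Its $j$th term comes from a symmetric $j$-linear map on $L^2$ of norm at most
$M^j/j!$, for a constant $M$. Hence $q\mapsto E_q$ is a smooth map from $L^2$ to the
continuous matrix functions on $[0,\pi]$. In particular,
\[
F\colon L^2\to\R^{32},\qquad F(q)=\bigl(E_q(\pi),\,E_{-q}(\pi)\bigr),
\]
is smooth.

Now let $q=q_0+p$ be continuous and $2\pi$-periodic, with odd part $q_0$ and even
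part $p$. Because $w$ is even, the substitution $v\mapsto-v$ in \eqref{eq:fold} shows
that
\begin{equation}\label{eq:reverse}
E_{\pm(q_0+p)}(-v)=E_{\pm(q_0-p)}(v).
\end{equation}
The differential equation has $2\pi$-periodic coefficients, so $E_{\pm q}$ is
$2\pi$-periodic if $E_{\pm q}(\pi)=E_{\pm q}(-\pi)$. Thus both maps $f^\pm$ are
$2\pi$-periodic in $v$ provided that
\begin{equation}\label{eq:closing}
F(q_0+p)=F(q_0-p).
\end{equation}
The trivial solution $p=0$ does not give immersions, since $q_0(0)=q_0(\pi)=0$. We
perturb it.

\begin{proposition}\label{prop:closing}
Every non-empty open set $U\subset L^2$ contains a non-empty open set $U'$ with the
following property. For each $q_0\in U'$ there is a smooth curve
$\epsilon\mapsto p_\epsilon$ in a finite dimensional space of cosine polynomials,
with $p_0=0$, such that for all small $\epsilon\ne0$
\[
F(q_0+p_\epsilon)=F(q_0-p_\epsilon)\qquad\text{and}\qquad
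p_\epsilon(0)\,p_\epsilon(\pi)\neq0 .
\]
\end{proposition}

\begin{proof}
Let $k$ be the largest rank of $dF$ on $U$. The set $U'\subset U$ on which it is
attained is open. Fix $q_0\in U'$ and write $\Lambda=dF_{q_0}$.

We first find a cosine polynomial $\phi$ with $\Lambda\phi=0$ and
$\phi(0)\phi(\pi)\ne0$. Cosine polynomials are dense in $L^2$, so some
$k$-dimensional space $W_0$ of them is mapped isomorphically onto the image of
$\Lambda$. Define $r_j\in W_0$ by $\Lambda r_j=\Lambda(\cos jv)$. As $j\to\infty$,
the functions $\cos jv$ tend weakly to zero. Hence $r_j\to0$ in the finite
dimensional space $W_0$, and therefore uniformly. Take $\phi=\cos jv-r_j$ for some
$j$ with $\sup|r_j|<1$.

Let $W=W_0\oplus\R\phi$. The map $p\mapsto F(q_0+p)$ on $W$ has rank $k$ at $p=0$.
Since $k$ is maximal, it has rank exactly $k$ nearby. By the constant rank theorem it
factors near $0$ as $\iota\circ g$, where $g$ is a submersion to $\R^k$ and $\iota$
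is an embedding. The kernel of $dg_0$ is $\R\phi$.

The map $p\mapsto g(p)-g(-p)$ vanishes at $0$, and its differential there is $2dg_0$.
By the implicit function theorem, its zero set near $0$ is a smooth curve
$p_\epsilon=\epsilon\phi+O(\epsilon^2)$. Applying $\iota$ to
$g(p_\epsilon)=g(-p_\epsilon)$ gives the first assertion. The second holds because
$\phi(0)\phi(\pi)\neq0$.
\end{proof}

\section{Compact Bonnet pairs}
\label{sec:pairs}

\subsection{Half cylinders with different diameters}

For $q\in L^2$ consider the compact set
\[
S(q)=\{E_q(v)\,c(u,w(v)) : u\in\R,\ 0\le v\le\pi\}\subset\R^3 .
\]
It depends continuously on $q$ in the Hausdorff metric, and so does its diameter.

\begin{lemma}\label{lem:diam}
For suitable $w_0$ and $w_1$ there is $q\in L^2$ with $\diam S(q)\neq\diam S(-q)$.
\end{lemma}

\begin{proof}
Fix any $w_1\in(0,\delta)$, and let $K,\Omega,\beta,\kappa$ denote the values at
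$w_1$. Consider the curve $C=c(\R\times\{w_1\})$, the annulus
$A=c(\R\times[w_0,w_1])$ that contains it, and the height function
\[
h(\xi)=\ip{\Omega,\xi}=\Re\bigl(\kappa\,(\xi_1+i\xi_2)\bigr).
\]
For a compact set $B\subset\R^3$ put $\mu(B)=\max_Bh+\min_Bh$.

\emph{Step 1: we can choose $w_0$ so that $\mu(A)\neq\mu(C)$.}
By \eqref{eq:c} we have $c_1+ic_2=i(\lambda^{-1}\bar x-\lambda y)$. So
\eqref{eq:pole} shows that, uniformly for $|u|\le L/2$ and $0<w\le w_1$,
\[
h(c(u,w))=\ell(1/z)+O(1),\qquad\text{where}\quad
\ell(\zeta)=\Im\bigl(\kappa\,(\lambda\zeta+\lambda^{-1}\bar\zeta)\bigr).
\]
The map $1/z$ sends the half plane $\Im z\ge w_0$ onto $D\setminus\{0\}$, where $D$
is the closed disc with center $-i/(2w_0)$ and radius $1/(2w_0)$. At $z=iw_1$, and at
all points of the half plane outside the rectangle $[-L/2,L/2]\times[w_0,w_1]$, the
value $1/z$ is bounded independently of $w_0$. Hence the maximum and minimum of $h$
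on $A$ differ from those of $\ell$ on $D$ by $O(1)$. Since $\ell$ is real linear, its
maximum and minimum on $D$ add up to twice its value at the center. Thus
\[
\mu(A)=\frac{\ell(-i)}{w_0}+O(1)=\frac{(\lambda^{-1}-\lambda)\Re\kappa}{w_0}+O(1),
\qquad w_0\to0 .
\]
This is unbounded by \eqref{eq:kappa}, whereas $\mu(C)$ does not depend on $w_0$.
Fix $w_0$ with $\mu(A)\neq\mu(C)$.

\emph{Step 2: we attach a long tube.}
For $T>0$ define
\[
\Sigma_T^\pm=e^{\pm TK}A\ \cup\bigcup_{0\le t\le T}e^{\pm tK}C .
\]
The flow $e^{tK}$ is a screw motion about an axis parallel to $\Omega$. It adds $2t$
to $h$, because $\ip{\Omega,\beta}=\ip{\Omega,n}=2$. For large $T$, the extents of
$\Sigma^\pm_T$ in the direction of the axis are therefore
\[
d^+_T=\frac{2T+\max_Ah-\min_Ch}{|\Omega|},\qquad
d^-_T=\frac{2T+\max_Ch-\min_Ah}{|\Omega|}.
\]
Both sets lie within a distance $r$ of the axis, with $r$ independent of $T$. Hence
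$d^\pm_T\le\diam\Sigma^\pm_T\le\sqrt{(d^\pm_T)^2+4r^2}$, and as $T\to\infty$
\[
\diam\Sigma^+_T-\diam\Sigma^-_T\ \longrightarrow\ \frac{\mu(A)-\mu(C)}{|\Omega|}\neq0 .
\]
Fix $T$ for which the two diameters differ.

\emph{Step 3: we approximate.}
Let $q$ equal $T/\eta$ on $[0,\eta]$ and $0$ on $(\eta,\pi]$. For $0\le t\le T$, the
matrix $E_{\pm q}(\eta t/T)$ solves $dE/dt=\pm EK_{w(\eta t/T)}$. Since $w(0)=w_1$,
it converges uniformly to $e^{\pm tK}$ as $\eta\to0$. On $[\eta,\pi]$ the motion
$E_{\pm q}$ is constant. So $S(\pm q)\to\Sigma^\pm_T$ in the Hausdorff metric, and
every small $\eta$ gives the required $q$.
\end{proof}

\subsection{Existence of analytic Bonnet tori}

We fix $w_0$ and $w_1$ as in Lemma~\ref{lem:diam}. Then
\[
U=\{q\in L^2:\diam S(q)\neq\diam S(-q)\}
\]
is open and non-empty. Let $U'\subset U$ be given by Proposition~\ref{prop:closing}.
Let $q_0$ be any odd, $2\pi$-periodic, real analytic function whose restriction to
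$(0,\pi)$ lies in $U'$. Such functions exist because sine polynomials are dense in
$L^2$. The choice of $q_0$ is the functional freedom in the construction.

\begin{theorem}\label{thm:pairs}
Let $q=q_0+p_\epsilon$, with $p_\epsilon$ from Proposition~\ref{prop:closing}. For
all sufficiently small $\epsilon>0$, the maps $f^\pm$ in \eqref{eq:pair} are real
analytic immersions of the torus $\R/L\Z\times\R/2\pi\Z$ into $\R^3$ with the
following properties.
\begin{enumerate}
\item They have the same metric and the same mean curvature function.
\item Their images have different diameters, so no isometry of $\R^3$ maps one image
onto the other.
\item There is no non-empty open subset of the torus on which they differ by an
isometry of $\R^3$.
\item Their mean curvature is not constant.
\end{enumerate}
As $\epsilon$ varies, uncountably many of these pairs are distinct up to similarity
and reparametrization.
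\end{theorem}

\begin{proof}
We have $q(0)q(\pi)=p_\epsilon(0)p_\epsilon(\pi)\neq0$. By
Proposition~\ref{prop:fold}, the maps $f^\pm$ are real analytic immersions with
property~1. They are $L$-periodic in $u$, and they are $2\pi$-periodic in $v$ because
\eqref{eq:closing} holds.

By \eqref{eq:reverse}, the images of $f^+$ and $-f^-$ are
\[
S(q_0+p_\epsilon)\cup S(q_0-p_\epsilon)\qquad\text{and}\qquad
S(-q_0-p_\epsilon)\cup S(-q_0+p_\epsilon).
\]
As $\epsilon\to0$ they converge to $S(q_0)$ and $S(-q_0)$. These sets have different
diameters, since $q_0\in U$. This proves property~2.

If $f^-=\Theta\circ f^+$ on an open set for an ambient isometry $\Theta$, then this
holds everywhere by analyticity. So property~3 follows from property~2.

At $v=0$ we have $w'=0$, $w''\neq0$ and $s=|p_\epsilon(0)|\to0$. Formula
\eqref{eq:H} then shows that $|H(u,0)|\to\infty$ as $\epsilon\to0$. At $v=\pi/2$ we
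have $s\ge|w'(\pi/2)|>0$, so $H(u,\pi/2)$ stays bounded. This proves property~4.

Finally, the product of $\max|H|$ with the diameter of the image of $f^+$ is
invariant under similarities and reparametrizations. It is continuous in $\epsilon>0$
and tends to infinity as $\epsilon\to0$, so it takes uncountably many values.
\end{proof}

\begin{corollary}
Main Theorems~\ref{main1} and~\ref{main2} hold.
\end{corollary}

\section{Concluding remarks}

Sections~\ref{sec:folding} and~\ref{sec:periodicity} apply to any foldable minimal
cylinder. In particular, Proposition~\ref{prop:closing} needs no information about
the Killing fields, and there is no rationality or non-degeneracy condition to
verify. The price is that the function $q$ is not explicit. The longer approach
of~\cite{BHSiso,BHS} gives a classification of the underlying isothermic surfaces and
computable symmetric examples, which our argument does not.

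Our tori are close to doubly covered annuli, and we make no claim about their
self-intersections. The question of embedded examples, raised in~\cite{BHS}, takes
the following form in our setting.

\begin{question}[Embedded examples]
Can periodic functions $w$ and $q$ be chosen in \eqref{eq:fold} so that $f_q$ and
$f_{-q}$ are both embedded tori?
\end{question}

\end{document}
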